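# The classification of polynomial Lie superalgebras and infinitesimal Hecke algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a complex reductive Lie algebra and $V$ a completely reducible $\mathfrak g$-module. We determine all nonlinear ways in which the anticommutators, or the commutators, of elements of $V$ can close on $U(\mathfrak g)$ with the Poincaré–Birkhoff–Witt property. For anticommutators this solves, in all degrees, the classification problem left open by Jarvis, Rudolph and Yates. The list includes new infinite families and three sporadic quadratic superalgebras. For commutators it classifies the infinitesimal Hecke algebras of Etingof, Gan and Ginzburg.

## 1. Introduction

All Lie algebras and modules are complex and finite-dimensional. Let $\mathfrak g$ be reductive and $V$ completely reducible. Fix $\varepsilon=\pm1$ and a bilinear map $\kappa:V\times V\to U(\mathfrak g)$ with $\kappa(u,v)=-\varepsilon\kappa(v,u)$. Put
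$$H_\kappa=\big(T(V)\rtimes U(\mathfrak g)\big)\big/\big(uv-\varepsilon vu-\kappa(u,v)\big).$$
We call $\kappa$ *PBW* if the ordered monomials in bases of $V$ and $\mathfrak g$ (square-free in $V$ when $\varepsilon=-1$) form a basis of $H_\kappa$.

For $\varepsilon=-1$ these algebras are the *polynomial Lie superalgebras*. Those with $\deg\kappa\le2$ are the quadratic Lie superalgebras of [JRY]. For $\varepsilon=1$ they are the *infinitesimal Hecke algebras* of [EGG].

### Previous results

For $\varepsilon=-1$, examples over $\mathfrak{gl}_N$ were studied in [JR, JRY, J, YJ]. The authors of [JRY] judged a classification "not feasible with present methods". Other quadratic examples come from minimal finite W-superalgebras [ZS]. Their affine analogues, the quadratic superconformal algebras, were classified in [FL, Bo].

For $\varepsilon=1$, the problem was solved in [EGG] for $(\mathfrak{sp}_N,\mathbb C^N)$ and for $V=U\oplus U^*$ with $U$ irreducible of real or complex type. It was solved in [T] for $(\mathfrak{so}_N,\mathbb C^N)$. The three classical families are central reductions of finite W-algebras [LT, T], and minimal W-algebras give further quadratic examples [Pr].

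I know of no previous classification for general $(\mathfrak g,V)$, for either sign.

### The theorem

View $S(\mathfrak g)$ as the polynomial functions on $\mathfrak g^*$. For a bilinear map $q:V\times V\to S(\mathfrak g)$, let $R_\xi(u,v)\in\mathfrak g$ be the differential of $q(u,v)$ at $\xi$. Let $K_d$ be the space of equivariant $q$ with values in $S^d\mathfrak g$ that satisfy $q(u,v)=-\varepsilon q(v,u)$ and
$$R_\xi(u,v)w+R_\xi(v,w)u+R_\xi(w,u)v=0.\tag{B}$$
Thus $K_0$ consists of invariant forms. The space $K_1$ consists of the brackets making $\mathfrak g\oplus V$ a symmetric pair or a Lie superalgebra, the classical subject of Cartan and Kac. Our concern is $d\ge2$.

Suppose $V=V_1\oplus\dots\oplus V_r$ is faithful, with each $V_i$ irreducible. A *block* is a set $b$ of one index (a *single* block) or two indices (a *double* block). Put $V_b=\bigoplus_{i\in b}V_i$, and let $\bar{\mathfrak g}_b$ be the image of $\mathfrak g$ in $\mathfrak{gl}(V_b)$. Let $\mathfrak a_b$ be the ideal of $\mathfrak g$ acting trivially on all $V_k$ with $k\notin b$. It embeds in $\bar{\mathfrak g}_b$.

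**Theorem 1.**

1. *Write $\kappa=\operatorname{sym}\circ\sum_dq_d$, where $\operatorname{sym}$ is symmetrization and $q_d$ has values in $S^d\mathfrak g$. Then $\kappa$ is PBW if and only if $q_d\in K_d$ for all $d$.*
2. *Let $V$ be faithful and $d\ge2$. Then $K_d$ has a basis with one element for each block $b$ such that $(\bar{\mathfrak g}_b,V_b)$ occurs in degree $d$ in the list below and the listed pairing takes values in $S(\mathfrak a_b)$. The basis element is that pairing, extended by zero.*
3. *If $\mathfrak g=\mathfrak g'\oplus\mathfrak k$, where $\mathfrak k$ is the kernel of the action, then $K_\bullet(\mathfrak g,V)=K_\bullet(\mathfrak g',V)\otimes S(\mathfrak k)^{\mathfrak k}$.*

In the list, $\mathfrak g^*$ is identified with $\mathfrak g$ by a suitable invariant form, $G=(1-t\xi)^{-1}$ and $\tau=\det(1-t\xi)^{-\varepsilon}$.

**Single blocks, both signs.**

* **S1.** $\mathfrak{so}_N$ ($N\ge3$) or $\mathfrak{sp}_N$ on $\mathbb C^N$, preserving a form with $B(u,v)=\eta B(v,u)$. Here $(-1)^d=-\varepsilon\eta$, and $d<N$ if $\varepsilon=-1$. The pairing is the coefficient of $t^d$ in $\tau\,\big(B(u,Gv)-\varepsilon B(v,Gu)\big)$.

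**Single blocks, $\varepsilon=1$.**

* **S2.** The symplectic modules $(\mathfrak{sl}_2,S^3\mathbb C^2)$, $(\mathfrak{sp}_6,\Lambda^3_0\mathbb C^6)$, $(\mathfrak{sl}_6,\Lambda^3\mathbb C^6)$, $(\mathfrak{so}_{12},\mathbb C^{32})$, $(\mathfrak e_7,\mathbb C^{56})$, and $(\mathfrak{sl}_2\oplus\mathfrak{so}_N,\mathbb C^2\otimes\mathbb C^N)$ for $N\ge3$. Here $d=2$ and $q(u,v)=(\xi,\xi)\omega(u,v)+\omega(\xi u,\xi v)$.

**Single blocks, $\varepsilon=-1$.** Except in S5, $d=2$.

* **S3.** The orthogonal modules $(G_2,\mathbb C^7)$, $(\mathfrak{so}_7,\mathbb C^8)$, and $(\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n},\mathbb C^2\otimes\mathbb C^{2n})$ for $n\ge2$, with $q(v,v)=(\xi,\xi)(v,v)-(\xi v,\xi v)$.
* **S4.** The adjoint module of any simple Lie algebra, with $q(v,v)=v^2$.
* **S5.** $(\mathfrak{sl}_2\oplus\mathfrak{so}_{2d+2},\mathbb C^2\otimes\mathbb C^{2d+2})$, with $q(v,v)=u\wedge w\wedge\xi^{\wedge d}$ for $v=(u,w)$.
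* **S6.** $(\mathfrak{sl}_4,S^2\mathbb C^4)$, with $q(v,v)=\operatorname{Pf}(\xi v-v\xi^T)$.
* **S7.** $(\mathfrak{sl}_6,\Lambda^3\mathbb C^6)$, with $q(v,v)=\operatorname{tr}(m(v)\xi^2)$, where $m$ is the quadratic moment map.
* **S8.** $(\mathfrak{sp}_6,\Lambda^2_0\mathbb C^6)$, realized on traceless self-adjoint operators, with $q(v,v)=\operatorname{tr}(v\xi v\xi)+2\operatorname{tr}(v^2\xi^2)-\frac14\operatorname{tr}(v^2)\operatorname{tr}(\xi^2)$.

**Double blocks $U\oplus W$.** Here $q(U,U)=q(W,W)=0$.

* **D1** (both signs). $(\mathfrak{gl}_N;\mathbb C^N,\mathbb C^{N*})$, with $d<N$ if $\varepsilon=-1$. The pairing is the coefficient of $t^d$ in $\tau\langle w,Gu\rangle$.
* **D2** ($\varepsilon=-1$). $(\mathfrak{so}_{2d+2};\mathbb C^{2d+2},\mathbb C^{2d+2})$, with $q(u,w)=u\wedge w\wedge\xi^{\wedge d}$.
* **D3** ($\varepsilon=-1$). $(\mathfrak g_1\oplus\mathfrak g_2;U,W)$, with $q(u,w)=l_1(u)l_2(w)$. Each of $(\mathfrak g_1,U,l_1)$ and $(\mathfrak g_2,W,l_2)$ is one of the following: $(0,\mathbb C,\mathrm{id})$; a simple Lie algebra with its adjoint module and $l=\mathrm{id}$; or $(\mathfrak{so}_{2n+1},\mathbb C^{2n+1})$ with $l(u)=u\wedge\xi^{\wedge n}$.

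In D2 and D3 one may add a one-dimensional centre acting on $U$ and $W$ by opposite scalars.

The main new result is that this list is complete. I have also not found the nonlinear algebras S4–S8, D2 and D3 in the literature, apart from the coincidence of S4 with S1 for $\mathfrak{sl}_2$. The theorem classifies the pairings $\kappa$. It does not address abstract isomorphisms between the algebras $H_\kappa$.

**Corollary 2.** *For faithful $V$, the quadratic Lie superalgebras of type I′ in the sense of [JRY] with nonzero quadratic term occur exactly for $(\mathfrak{gl}_N,\mathbb C^N\oplus\mathbb C^{N*})$, $N\ge3$, and for $(\mathfrak{gl}_4,\Lambda^2\mathbb C^4\oplus\Lambda^2\mathbb C^{4*})$.*

This is read off from D1–D3. In particular, no PBW algebra over $\mathfrak{gl}_n$ has nonlinear brackets with odd part $S^3\oplus S^{3*}$ ($n\ge2$) or $\Lambda^3\oplus\Lambda^{3*}$ ($n\ge5$). These are the modules arising from lattice QCD in [JRY, §5].

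**Corollary 3.** *Every infinitesimal Hecke algebra with faithful $V$ is a tensor product of algebras attached to S1, S2 and D1, and one algebra whose $\kappa$ has values in $\mathbb C\oplus\mathfrak g$.*

So the known W-algebra examples account for all nonlinearity when $\varepsilon=1$.

The link between such deformations and the Bianchi identity (B) appears, at the Poisson level, in [CMS]. Lemma 4 below adapts a weight argument from holonomy theory [Sc, G]. The other external results are stated where they are used.

## 2. Reduction to blocks

**Proof of Theorem 1(1).** Apply Bergman's diamond lemma, ordering words by degree in $V$, then by length, then lexicographically. Overlaps with at most one letter from $V$ always resolve. Those with two letters resolve exactly when $\kappa$ is equivariant. Those with three resolve exactly when
$$\sum_{\rm cyc}[\kappa(u,v),w]=0\quad\text{in }T(V)\rtimes U(\mathfrak g).$$
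(For $\varepsilon=1$, compare [EGG, Theorem 2.4].)

Let $D=\sum_iX_i\otimes\partial/\partial X_i$ act on $V\otimes S(\mathfrak g)$, where $(X_i)$ is a basis of $\mathfrak g$. Identify $w\otimes p$ with $w\operatorname{sym}(p)$. The formal identity $e^Xw=(e^X\cdot w)e^X$ gives
$$[\operatorname{sym}(p),w]=(e^D-1)(w\otimes p).$$
Since $D$ is locally nilpotent, $(e^D-1)/D$ is invertible. The cyclic condition is therefore equivalent to $D\sum_{\rm cyc}w\otimes q(u,v)=0$. This is (B), and it is homogeneous. ∎

Part (3) follows because $D$ is $S(\mathfrak k)$-linear.

For part (2), write $q=\sum_bq_b$, where $q_{\{i,j\}}$ pairs only $V_i$ with $V_j$. Take the three arguments of (B) in irreducible summands and project to each summand. We find that $q$ satisfies (B) if and only if each $q_b$ satisfies (B) on $V_b$ and its differentials kill every $V_k$ with $k\notin b$. The last condition says that $q_b$ has values in $S(\mathfrak a_b)$.

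It remains to prove the following statement.

> **(∗)** For a faithful block and $d\ge2$, the space of solutions is one-dimensional in the listed cases and zero otherwise.

For a double block, (B) reads
$$R(u,w)u'=\varepsilon R(u',w)u,\qquad R(u,w)w'=\varepsilon R(u,w')w.\tag{1}$$

## 3. The listed pairings are nonzero solutions

**D1.** Differentiating the generating series gives
$$R(u,w)u'=t\tau\big(\varepsilon\langle w,Gu\rangle Gu'+\langle w,Gu'\rangle Gu\big).$$
This satisfies the first equation of (1), and the second follows by duality. For $\xi=\operatorname{diag}(x_i)$ and the first basis vectors, the series is $(1-tx_1)^{-1}\prod_i(1-tx_i)^{-\varepsilon}$. So $q_d\ne0$ in the stated range.

The derivative of $q_d$ along the identity matrix is $(\varepsilon N+d)q_{d-1}\neq0$. Hence $q_d$ does not take values in $S(\mathfrak{sl}_N)$.

**S1.** Regard the series as a function on $\mathfrak{gl}_N$. Its differential acts by
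$$R(u,v)w=t\tau\Big(\big(\varepsilon B(u,Gv)-B(v,Gu)\big)Gw+B(u,Gw)Gv-\varepsilon B(v,Gw)Gu\Big),$$
whose cyclic sum is zero. The involution $\xi\mapsto-\xi^*$ multiplies the coefficient of $t^d$ by $-\varepsilon\eta(-1)^d=1$. So at points of $\mathfrak g$ the differential of this coefficient lies in $\mathfrak g$. Evaluation on diagonal $\xi$ gives nonvanishing.

**S2.** By [CS, §2.2], these modules have an invariant form on $\mathfrak g$ and a product $\circ:S^2V\to\mathfrak g$ such that $(\xi,u\circ v)=\omega(\xi u,v)$ and
$$(u\circ v)w-(u\circ w)v=2\omega(v,w)u-\omega(u,v)w+\omega(u,w)v.$$
We have $R(u,v)=2\omega(u,v)\xi+u\circ\xi v-v\circ\xi u$. The terms of (B) containing $\xi u$ add up to $\omega(\xi u,v)w-\omega(\xi u,w)v$, and the cyclic sum of this vanishes. Also $q\ne0$, since $\xi^2$ is not always scalar on $V$.

Now let $\varepsilon=-1$, and write $\mathfrak g_v$ for the stabilizer of $v$. By polarization, (B) is equivalent to
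$$q(v,v)\in S(\mathfrak g_v)\quad\text{for a Zariski dense set of }v.$$
For a double block it is equivalent to $q(u,w)\in S(\mathfrak g_u\cap\mathfrak g_w)$. This proves **S4, S5, D2** and **D3**, since in $\mathfrak{so}_N=\Lambda^2\mathbb C^N$ the orthogonal complement of $\mathfrak g_u$ is $u\wedge\mathbb C^N$.

**S3.** Use compact forms and a unit vector $v$. The spheres $G_2/SU_3$ and $Spin_7/G_2$ are isotropy irreducible. So we can scale the form to make $\xi\mapsto\xi v$ isometric on $\mathfrak g_v^\perp$. Then $q(v,v)$ is the squared norm of the projection of $\xi$ to $\mathfrak g_v$.

In the third case $\xi=(A,X)$ acts on $\mathbb H^n$ by $Xv-vA$. Take $(\xi,\xi)=\frac12|X|^2-|A|^2$ and let $v$ be the first basis vector. If $Y$ is the lower right block of $X$ of size $n-1$, then
$$q(v,v)=\tfrac12\big(|Y|^2-|X_{11}-2A|^2\big).$$
This depends only on the pairing of $\xi$ with $\mathfrak g_v$.

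**S6.** At $v=1$ we get $\operatorname{Pf}(\xi-\xi^T)\in S^2(\mathfrak{so}_4)$.

**S7.** A general $v$ is a sum of volume elements of two complementary 3-spaces. Its stabilizer contains $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$, and $m(v)$ is a nonzero multiple of $\operatorname{diag}(1_3,-1_3)$. In block notation, $q(v,v)$ is therefore proportional to $\operatorname{tr}\xi_{11}^2-\operatorname{tr}\xi_{22}^2$. Since $\operatorname{tr}\xi_{11}=-\operatorname{tr}\xi_{22}$, this depends only on the traceless parts of the two blocks.

**S8.** A general $v$ is conjugate to $\operatorname{diag}(v_11_2,v_21_2,v_31_2)$ with $\sum v_i=0$, and has stabilizer $\mathfrak{sl}_2^{\oplus3}$. Then
$$q(v,v)=\sum_{i,j}\Big(v_i^2+v_iv_j+v_j^2-\tfrac12\sum_kv_k^2\Big)\operatorname{tr}(\xi_{ij}\xi_{ji}).$$
The coefficients vanish for $i\ne j$ and are generically nonzero for $i=j$.

## 4. Restriction to a Cartan subalgebra

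From now on we consider one faithful block and $d\ge2$. For a single block put $U=W=V$. If a nonzero solution exists, the centre acts on $U$ and $W$ by opposite characters. So the centre is zero for a single block and has dimension at most one for a double block.

Fix a Cartan subalgebra $\mathfrak h$ with roots $\Delta$, and put $\Delta_0=\Delta\cup\{0\}$. Choose root vectors with $[E_\alpha,E_{-\alpha}]=h_\alpha$, the coroot. Two weights are *adjacent* if their difference lies in $\Delta_0$. A weight is *extremal* if it is Weyl conjugate to the highest weight. Lengths and inner products refer to $[\mathfrak g,\mathfrak g]$. In a double block we arrange that the highest weight of $U$ is at least as long as that of $W$.

For $\nu\in\mathfrak h^*\subset\mathfrak g^*$, let $\partial_\nu$ be the directional derivative. Standard coordinates of root systems are denoted $e_i$, with dual basis $x_i$.

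Put $\Phi(u,w)=q(u,w)|_{\mathfrak h^*}$. By equivariance, $\Phi$ determines $q$. Unless stated otherwise we also restrict $R$ to $\mathfrak h^*$. For weight vectors $u,w$ with total weight $\gamma$, we have $R(u,w)=0$ if $\gamma\notin\Delta_0$, and $R(u,w)=d\Phi(u,w)$ if $\gamma=0$. If $\gamma\in\Delta$, then
$$R(u,w)=\rho E_\gamma,\qquad h_\gamma\rho=-\Phi(E_{-\gamma}u,w)-\Phi(u,E_{-\gamma}w),\qquad\rho\in S(\mathfrak h).\tag{2}$$
Indeed, $q(u,w)\equiv\rho E_\gamma$ modulo terms at least quadratic in root vectors. Apply $\operatorname{ad}E_{-\gamma}$ and restrict to $\mathfrak h^*$.

**Lemma 4.** *Let $u\in U_a$ and $w\in W_{-a}$, and suppose $\partial_\nu\Phi(u,w)\ne0$. For a single block, $V_\nu\subset\mathfrak gu+\mathfrak gw$. For a double block, $U_\nu\subset\mathfrak gu$ and $W_\nu\subset\mathfrak gw$.*

*Proof.* For $x$ of weight $\nu$, (B) gives $\partial_\nu\Phi(u,w)\,x=-R(w,x)u-R(x,u)w$. ∎

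Call $q$ *degenerate* if $\Phi(y,\cdot)=0$ for every extremal weight vector $y\in U$.

## 5. Degenerate solutions

**Proposition 5.** *A nonzero degenerate solution requires $\varepsilon=-1$. It occurs only in S4, S6, D3, or for $(\mathfrak{so}_{2n+1},\mathbb C^{2n+1})$ with $d=2n$. In each case it is unique up to a scalar.*

**Step 1: the shape of $U$.** Let $\mathfrak g_1$ be the sum of the simple ideals acting nontrivially on $U$, and $\mathfrak g_2$ the sum of the other simple ideals. Write $\mathfrak h_i=\mathfrak h\cap\mathfrak g_i$. Take any $u\in U_a$ and $w\in W_{-a}$ with $\Phi(u,w)\ne0$. Then $a$ is not extremal.

The part of $\Phi$ of degree zero in $\mathfrak h_1$ is a $\mathfrak g_1$-invariant pairing. It kills an extremal vector, so it vanishes. Hence $\partial_\mu\Phi(u,w)\neq0$ for some extremal weight $\mu$ of $U$.

Let $0\ne y\in U_\mu$ and apply (B) to $(u,w,y)$. After exchanging $u$ and $w$ if necessary in the single case, $\alpha=\mu-a$ is a root and
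$$R(y,w)=\rho E_\alpha\ne0.$$

Let $x\in U$ be extremal of weight $\nu$. By (2), $R(x,y)=0$, so $\rho E_\alpha x=-R(w,x)y$. Therefore $(\nu,\alpha)<0$ implies $\nu-a\in\Delta$.

Since $|a|<|\mu|$, we have $k=\mu(h_\alpha)\ge2$. Taking $\nu=\mu-k\alpha$ gives $k=2$, so $a\perp\alpha$. Using the reflection $s_\alpha$, we obtain
$$\nu-a\in\Delta\quad\text{for every extremal }\nu\text{ with }(\nu,\alpha)\ne0.\tag{3}$$

It follows that $\mathfrak g_1$ is simple, since otherwise a reflection of $\mu$ in a second ideal would violate (3). For $\nu$ as in (3), put $\gamma=\nu-a$. The inequality $|a|<|\nu|$ gives $\nu(h_\gamma)\ge2$. Thus $(a,\gamma)\ge0$, that is, $(\nu,a)\ge(a,a)$. Taking $\nu=s_\beta\mu=\alpha+s_\beta a$ shows that $a\perp\beta$ for every root $\beta\perp\alpha$.

These roots together with $\alpha$ span $\mathfrak h_1^*$, unless $\mathfrak g_1=\mathfrak{sl}_n$ with $n\ge3$. In that case, up to an automorphism, $\alpha=e_1-e_2$ and $a=c(e_1+e_2)$ with $c$ a nonnegative integer. For $\nu=s_{e_2-e_3}\mu$, (3) says that $e_1-ce_2+(c-1)e_3$ is a root, so $c\le1$.

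Thus, over $\mathfrak g_1$, there are two possibilities.

* *Square case:* $U=S^2\mathbb C^n$ with $n\ge3$, and $a$ is conjugate to $e_1+e_2$. For a single block $-a$ is also a weight, so $n=4$.
* *Root case:* the highest weight of $U$ is a root, and $a=0$.

The case depends only on $U$, so the conclusion about $a$ applies to every nonzero entry of $\Phi$.

**Step 2: a local equation.** Let $y\in U_\mu$ be any vector with $\mu(h_\alpha)=2$, $E_\alpha y=0$ and $\Phi(y,\cdot)=0$. Put $\bar y=E_{-\alpha}y$, so that $E_\alpha\bar y=2y$. For $w\in W_{\alpha-\mu}$, (2) gives $R(y,w)=\rho E_\alpha$ with $h_\alpha\rho=-\Phi(\bar y,w)$. If $R(y,\bar y)=0$, then (B) for $(\bar y,w,y)$ gives
$$h_\alpha\partial_\mu\Phi(\bar y,w)=-2\varepsilon\,\Phi(\bar y,w).\tag{4}$$

The hypothesis $R(y,\bar y)=0$ holds in every double block. It holds in the square case because $3e_1+e_2\notin\Delta_0$. It holds in the single root case when $\varepsilon=1$, by (2) and $\Phi(\bar y,\bar y)=0$.

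The eigenvalues of $h_\alpha\partial_\mu$ on polynomials are $0,2,4,\dots$. So for $\varepsilon=1$, (4) contradicts $\rho\ne0$ in Step 1. Hence $\varepsilon=-1$, and (4) says that $\Phi(\bar y,w)=h_\alpha\varphi$ with $\partial_\mu\varphi=0$.

**Step 3: the square case.** Let $F=\Phi(u,w)\neq0$ with $a=e_1+e_2$. By (4), $F=h_{e_1-e_2}\varphi$, where $\varphi$ is constant along the weights $2e_1$ and $2e_2$.

For a single block this makes $F$ a multiple of $h_{e_1-e_2}h_{e_3-e_4}^{d-1}$. Exchanging $u$ and $w$ gives $d=2$. Weyl equivariance then determines $\Phi$. This is S6.

For a double block, Lemma 4 shows that $\varphi$ is also constant along the other extremal weights of $U$. So $\varphi\in S^{d-1}(\mathfrak h_2)$. Write $W=W_1\otimes W_2$, with $\mathfrak g_2$ acting on $W_2$, and fix a weight $\nu_1\ne-a$ of $W_1$. For each nonzero weight $\nu_2$ of $W_2$, the weight $\nu_1+\nu_2$ is not adjacent to $-a$, so $F$ is constant along it. The differences of these weights span $\mathfrak h_2^*$. Thus $d=1$, a contradiction.

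**Step 4: the root case, for a single block or for $W$ trivial.** Let $\Sigma\subset\Delta$ be the set of nonzero weights of $U$, with weight vectors $y_\alpha$. The vectors $\bar y_\alpha=E_{-\alpha}y_\alpha$ span $U_0$. Since $\Phi$ is supported on weight zero, (2) gives $R(y_\alpha,y_\beta)=0$ and, for $z\in W_0$,
$$R(y_\alpha,z)=\rho_\alpha(z)E_\alpha,\qquad\Phi(\bar y_\alpha,z)=-h_\alpha\rho_\alpha(z).$$
Now (B) gives $\rho_\alpha(z)E_\alpha y_\beta+\rho_\beta(z)E_\beta y_\alpha=0$. The vectors $E_\alpha y_\beta$ and $E_\beta y_\alpha$ are nonzero when $(\alpha,\beta)<0$. So if $\Sigma$ is an irreducible root system, then $\rho_\alpha=c_\alpha\rho$ with nonzero constants $c_\alpha$ independent of $q$. The only reducible case is $U=\mathbb C^{2n+1}$ for $\mathfrak{so}_{2n+1}$, $n\ge2$.

*Suppose $W$ is trivial.* If $\Sigma$ is irreducible, (4) gives $\partial_\alpha\rho=0$ for all $\alpha\in\Sigma$, so $d=1$. Hence $U=\mathbb C^{2n+1}$, and (4) makes $\Phi$ a multiple of $x_1\cdots x_n$.

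*Suppose the block is single.* Then (B) for $(\bar y_\alpha,\bar y_\alpha,y_\alpha)$ gives
$$h_\alpha\partial_\alpha\Phi(\bar y_\alpha,\bar y_\alpha)=4\Phi(\bar y_\alpha,\bar y_\alpha).\tag{5}$$
For $\mathbb C^{2n+1}$ this makes $\Phi$ a multiple of $x_1^2\cdots x_n^2$.

For irreducible $\Sigma$, choose $z_0$ with $\rho(z_0)\neq0$. Then $j(u)=\Phi(u,z_0)/\rho(z_0)$ defines a linear surjection $V_0\to\mathfrak h$ with $j(\bar y_\alpha)=-c_\alpha h_\alpha$. So $\dim V_0\ge\operatorname{rank}\mathfrak g$, and $V$ is the adjoint module. Symmetry of $\Phi(u,z)=j(u)\rho(z)$ gives $\Phi(u,z)=j(u)j(z)\varphi$ for a rational function $\varphi$. By (5), $\varphi$ is constant. This is S4.

**Step 5: the root case for any double block.** Let $\chi$ be the central character of $U$. Then $\Phi$ is supported on $U_\chi\times W_{-\chi}$. By (2), $R(y,w')=0$ whenever $w'\in W$ has weight different from $-\chi$. By (1) and $R(y,w)=\rho E_\alpha\ne0$, the operator $E_\alpha$ kills all such $w'$. So no weight of $W$ pairs negatively with $\alpha$, and $\mathfrak g_1$ acts trivially on $W$.

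The equation $R(u,w)u=0$ for $u\in U_\chi$ gives $\partial_\chi\Phi=0$, so $q$ does not involve the centre. Hence
$$q\in L(\mathfrak g_1,U)\otimes L(\mathfrak g_2,W),$$
where $L(\mathfrak g,U)$ is the space of equivariant linear maps $l:U\to S(\mathfrak g)$ with $l(u)\in S(\mathfrak g_u)$. An element of degree 0 requires the trivial module, and one of degree 1 requires the adjoint module. Higher degrees were determined in Step 4. This gives D3 and proves the proposition. ∎

## 6. The leading coefficient, and the case $\varepsilon=1$

Let $\lambda$ be the highest weight of $U$. If $q$ is not degenerate, our ordering of $U$ and $W$ forces $W\cong U^*$. So assume $W\cong U^*$, choose nonzero $v_+\in U_\lambda$ and $v_-\in W_{-\lambda}$, and put
$$f=\Phi(v_+,v_-).$$
The kernel of $q\mapsto f$ consists of the degenerate solutions. The polynomial $f$ is invariant under the stabilizer $\mathcal W_\lambda$ of $\lambda$ in the Weyl group.

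Let $P=\{\alpha\in\Delta:(\lambda,\alpha)>0\}$. Call $\alpha\in P$ *good* if the block is double or if $2\lambda-\alpha\notin\Delta_0$. Call a module *small* if it appears in S1 or S3.

**Lemma 6.** *Let $V$ be a faithful self-dual irreducible module that is not small. Then $2\lambda\notin\Delta$, all simple roots in $P$ are good, and the good roots span $\mathfrak h^*$.*

*Proof.* Twice a weight is a root only in type C, where it gives $(\mathfrak{sp}_N,\mathbb C^N)$.

Suppose $\alpha_i\in P$ is simple and $\gamma=2\lambda-\alpha_i\in\Delta_0$. Then $\gamma$ is dominant. Its Dynkin label is even at $i$ and positive at each neighbour of $i$. If $\gamma=0$ we get $\mathfrak{sp}_2$. If $\gamma$ belongs to another simple ideal we get $\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n}$, which is $\mathfrak{so}_4$ for $n=1$.

Otherwise $\mathfrak g$ is simple. The highest roots of types A and C yield only the vector modules of $\mathfrak{so}_3$, $\mathfrak{so}_5$ and $\mathfrak{so}_6$. Every other dominant root is a fundamental weight $\omega_j$. Then $i$ is an end node joined to $j$, with $\alpha_i(h_{\alpha_j})=-1$ and $\lambda=\omega_i$. This yields the vector modules of $\mathfrak{so}_N$ and $\mathfrak{sp}_N$, together with $(\mathfrak{so}_7,\mathbb C^8)$ and $(G_2,\mathbb C^7)$. All these modules are small.

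Finally, the $\mathcal W_\lambda$-orbits of the simple roots in $P$ span $\mathfrak h^*$. ∎

Let $\alpha$ be good. Put $k=\lambda(h_\alpha)$, $\mu=\lambda-\alpha$, $x=E_{-\alpha}v_+$ and $y=E_\alpha v_-$. Then $R(x,v_+)=0$, and (2) gives
$$R(x,v_-)=\rho E_{-\alpha},\qquad R(v_+,y)=-\rho E_\alpha,\qquad h_\alpha\rho=kf+\Phi(x,y).$$
Applying (B) to $(v_+,v_-,x)$ and to $(x,y,v_+)$ gives
$$\partial_\mu f=\varepsilon\rho,\qquad\partial_\lambda\Phi(x,y)=-\varepsilon k\rho.\tag{6}$$

For the rest of this section let $\varepsilon=1$. Eliminating $\rho$ and $\Phi(x,y)$, we obtain
$$h_\alpha\partial_\lambda\partial_\mu f+2k\,\partial_\mu f=k\,\partial_\lambda f.\tag{7}$$

**Lemma 7.** *Suppose the block is double, or single and not small. Then $q\mapsto f(\lambda)$ is injective. If $q\neq0$, a multiple $\ell\in\mathfrak h$ of $df(\lambda)$ satisfies*
$$\lambda(\ell)=1+\tfrac1d,\qquad\alpha(\ell)=1\ \text{ for good }\alpha,\qquad\beta(\ell)=0\ \text{ for roots }\beta\perp\lambda.$$

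*Proof.* Let $I$ be the ideal of the line $\mathbb C\lambda$, and let $t$ be a linear function with $t(\lambda)=1$. Suppose $f\in I^j$ with $j\ge1$. Then $\partial_\lambda f\in I^j$, and $h_\alpha\equiv kt\pmod I$. So (7) gives $(t\partial_\lambda+2)\partial_\mu f\in I^j$, and hence $\partial_\mu f\in I^j$.

The weights $\mu$ together with $\lambda$ span $\mathfrak h^*$, so $f\in I^{j+1}$. Thus $f(\lambda)=0$ implies $f=0$, and then $q=0$ by Proposition 5.

Evaluating (7) at $\lambda$ and using Euler's identity gives $(d+1)\,\partial_\mu f(\lambda)=\partial_\lambda f(\lambda)=d\cdot f(\lambda)$. This proves the first two formulas. The third follows from $\mathcal W_\lambda$-invariance. ∎

**Double blocks.** Every weight of $U$ takes a value in $\frac1d+\mathbb Z$ on $\ell$, and this value is nonzero. By Lemma 4 the lowest weight is adjacent to $\lambda$. Their difference is zero or a dominant root, which forces $U$ to be one-dimensional or the vector module of $\mathfrak{sl}_N$ or $\mathfrak{sp}_N$.

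For $\mathfrak{sp}_N$ with $N\ge4$, the roots $e_1\pm e_2$ and $2e_1$ cannot all equal 1 on $\ell$. For $\mathfrak{gl}_N$ we get D1. By uniqueness and §3, there is no solution over $\mathfrak{sl}_N$.

**Single blocks that are not small.** Since $2\lambda$ lies in the root lattice, $2/d\in\mathbb Z$. So $d=2$ and $\lambda(\ell)=\frac32$.

Grade $\mathfrak g=\bigoplus\mathfrak g(i)$ and $V$ by $\ell$. If $\mathfrak g(2)\ne0$, then $\mathfrak g(-2)v_+$ is a nonzero $\mathfrak g(0)$-submodule of $V(-\frac12)=\mathfrak g(1)v_-$. It therefore contains $E_{\alpha_i}v_-$ for a simple root $\alpha_i\in P$. Then $\alpha_i$ is not good, contradicting Lemma 6.

So in each simple ideal, $\lambda$ is a multiple $k_i\omega_i$ of a self-dual fundamental weight whose node has coefficient 1 in the highest root. The possibilities, with $r=2\omega_i(\ell)$, are:

* $(A_{2r-1},\omega_r)$, $(C_r,\omega_r)$ and $(D_{2r},\text{half-spin})$;
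* the vector module of $\mathfrak{so}_N$, with $r=2$;
* $(E_7,\omega_7)$, with $r=3$.

The equation $\sum k_ir_i=3$ gives exactly S2.

**Small blocks.** By [EGG, Theorem 4.2] and [T, Theorem 1.4], the solution space is one-dimensional for $\mathfrak{sp}_N$ in each even degree and for $\mathfrak{so}_N$ in each odd degree, and is zero in the other degrees.

It remains to exclude the three kinds of module in S3. Here $\mathfrak g\subset\mathfrak{so}(V)=\Lambda^2V$, and $R_\xi$ is a Riemannian curvature tensor with values in $\mathfrak g$. By pair symmetry, $R_\xi\in S^2\mathfrak g$. Thus $q$ is a $\mathfrak g$-valued function with symmetric Jacobian. It is the gradient of an invariant $F\in S^{d+1}\mathfrak g$, whose Hessian is $R_\xi$.

The spaces of such curvature tensors are known [A, Sa]. For $G_2$ and $\mathfrak{so}_7$ the space is the component $M\subset S^2\mathfrak g$ whose highest weight is twice the highest root. For $\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n}$ it is $\mathbb CR_0\oplus M$. Here $M$ is the corresponding component for $\mathfrak{sp}_{2n}$, and $R_0$ is invariant and nondegenerate on $\mathfrak{sl}_2$.

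In the last case let $c(\xi)$ be the coefficient of $R_0$. Symmetry of third derivatives gives $\partial_\zeta c\,R_0(A,\zeta')=\partial_{\zeta'}c\,R_0(A,\zeta)$ for $A\in\mathfrak{sl}_2$. Given $\zeta$, choose $A\ne0$ with $R_0(A,\zeta)=0$. This shows that $c$ is constant. It has degree $d-1>0$, so $c=0$.

In all cases, then, $F$ is an invariant of a simple Lie algebra with Hessian in $M$. So $F$ is killed by the quadrics $M^\perp$, acting as differential operators. By Kostant's theorem, these quadrics generate the ideal of the orbit of a highest root vector (see [Pc, Chapter 10]). That ideal contains all homogeneous invariants of positive degree. The pairing between invariants is nondegenerate, so $F=0$.

This proves (∗) for $\varepsilon=1$.

## 7. The case $\varepsilon=-1$

Assume $f\ne0$, and put $Z=\{\nu\in\mathfrak h^*:\partial_\nu f=0\}$. This is a proper $\mathcal W_\lambda$-stable subspace of $\mathfrak h^*$.

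**Lemma 8.**

* **(a)** *$\partial_\nu^3f=0$ for every weight $\nu$.*
* **(b)** *$Z$ contains every weight of $U$ that is not adjacent to $\lambda$ (for a double block), or is adjacent to neither $\lambda$ nor $-\lambda$ (for a single block).*

*Except for the single block $(\mathfrak{sp}_N,\mathbb C^N)$, we also have:*

* **(c)** *$\lambda\in Z$.*
* **(d)** *$\partial_\alpha\partial_{\alpha'}f=0$ for good roots with $\alpha-\alpha'\notin\Delta$, including $\alpha=\alpha'$.*

*Proof.* (a) Take $x\in V_\nu$ and $\phi\in V^*$ of weight $-\nu$ with $\phi(x)=1$. Let $\delta_u$ be the derivative in the direction $A\mapsto\phi(Au)$, so that $\delta_x=\partial_\nu$. Then (B) gives $\sum_{\rm cyc}\delta_wq(u,v)=0$. We deduce in turn that $\delta_xq(x,x)=0$, that $\delta_x^2q(x,u)=0$, and that $\delta_x^3q(u,v)=0$.

(b) This is Lemma 4.

(c) This is (B) for $(v_+,v_+,v_-)$.

(d) Let $x=E_{-\alpha}v_+$ and $x'=E_{-\alpha'}v_+$, of weights $\mu$ and $\mu'$. Take the weight-$\mu'$ component of (B) for $(x,v_-,x')$, at an *arbitrary* $\xi\in\mathfrak g^*$. The term $R_\xi(x,v_-)x'$ contributes $\partial_{\mu'}q(x,v_-)\,x'$. The term $R_\xi(v_-,x')x$ contributes the same if $\alpha=\alpha'$, and nothing otherwise. The term $R_\xi(x',x)v_-$ contributes nothing, since $\alpha'$ is good.

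Hence $\partial_{\mu'}q(x,v_-)=0$. By (6), $\partial_{\mu'}\partial_\mu f=0$. Now use (c). ∎

We record three consequences.

**(I)** *If the good roots span $\mathfrak h^*/Z$, then $\dim\mathfrak h^*/Z\ge2$.* This follows from (d) and $d\ge2$.

**(II)** *There do not exist good roots $\beta_1,\dots,\beta_k$ that span $\mathfrak h^*/Z$, have sum in $Z$, and are permuted in the standard way by a subgroup $S_k\subset\mathcal W_\lambda$.*

Otherwise, by (d), $f(\sum t_i\beta_i)$ would be a nonzero multiple of the elementary symmetric polynomial $\sigma_d(t)$. But $\sum_i\partial\sigma_d/\partial t_i=(k-d+1)\sigma_{d-1}\ne0$.

**(III)** *Consider $(\mathfrak{so}_N,\mathbb C^N)$, $(G_2,\mathbb C^7)$ or $(\mathfrak{so}_7,\mathbb C^8)$. Suppose a nonzero $\mathcal W_\lambda$-invariant $f$ of degree $d\ge2$ is killed by $\partial_\lambda$ and by $\partial_\alpha^2$ for all $\alpha\in P$. Then the algebra is $\mathfrak{so}_{2d+2}$ and $f$ is a multiple of $x_2\cdots x_{d+1}$.*

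The arguments for (I) and (II) exclude $G_2$ and the spin module, respectively. For $\mathfrak{so}_N$, $f$ is independent of $x_1$ and has degree at most one in each other variable. Invariance under sign changes gives the claim.

### 7.1. Double blocks

If $\dim U=1$, then (c) gives $Z=\mathfrak h^*$, which is impossible.

For the vector module of $\mathfrak{gl}_N$, (c) and (d) make $f$ a multiple of $\sigma_d(x_2,\dots,x_N)$. This is D1. As before, there is no solution over $\mathfrak{sl}_N$.

For the vector module of $\mathfrak{sp}_N$, the $e_i$ span $\mathfrak h^*/Z$. Apply (d) to $2e_1$ and $e_1\pm e_j$. Then $f$ has degree at most one in each $x_i$. It is also even in $x_j$ for $j\geq2$, contradicting $d\ge2$.

In all other cases the lowest weight $\lambda'$ of $U$ is not adjacent to $\lambda$, so $\lambda'\in Z$.

*Suppose $U$ is self-dual over $[\mathfrak g,\mathfrak g]$.* Write $\lambda=\chi+\lambda_0$ with $\chi$ central. Then $\lambda'=\chi-\lambda_0$, so $\chi,\lambda_0\in Z$. If $\alpha\in P$ and $2\lambda_0-\alpha\notin\Delta_0$, then the weight $\lambda'+\alpha$ is not adjacent to $\lambda$, so $\alpha\in Z$. By Lemma 6, $U$ must be small. For $\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n}$ with $n\ge2$, the roots $e_1\pm e_j$ lie in $Z$, and again $Z=\mathfrak h^*$. Now (III) gives D2.

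*Suppose $U$ is not self-dual over $[\mathfrak g,\mathfrak g]$.* Let $J$ be the set of simple roots in $P$. By $\mathcal W_\lambda$-stability, each component of the Dynkin diagram minus $J$ either lies in $Z$ or is orthogonal to $Z$. If all components lie in $Z$, then $J$ spans $\mathfrak h^*/Z$ and (d) kills all second derivatives of $f$. So some component $C$ is orthogonal to $Z$. Choose neighbours $\alpha_j\in C$ and $\alpha_i\in J$.

If $\lambda(h_{\alpha_i})\ge2$, then (b), applied to $\lambda-2\alpha_i$, gives $\alpha_i\in Z$. If $J$ contains another root $\alpha_{i'}$, put $m=-\alpha_{i'}(h_{\alpha_i})$. Then $\lambda-\alpha_{i'}-(m+1)\alpha_i$ is a weight not adjacent to $\lambda$, so $\alpha_{i'}+(m+1)\alpha_i\in Z$. Both conclusions contradict $Z\perp\alpha_j$.

Hence $[\mathfrak g,\mathfrak g]$ is simple, of type A, D or $E_6$, and $\lambda$ restricts to $\omega_i$. The weight $\lambda'\in Z$ restricts to $-\omega_{i^*}$ with $i^*\ne i$. So the component containing $i^*$ lies in $Z$. From the diagrams, $C$ is the only other component, and it is a chain $A_{k-1}$ attached to $\alpha_i$ at one end.

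Since $\lambda-\lambda'\in Z$ involves $\alpha_i$, the set $C$ spans $\mathfrak h^*/Z$. In particular this quotient has no nonzero invariants under the Weyl group $S_k$ of $C$. The $k$ roots in the $S_k$-orbit of $\alpha_i$ now contradict (II).

### 7.2. Small single blocks

* **$\mathfrak{so}_N$ of rank $n$.** By (a) and (c), $f$ is independent of $x_1$ and has degree at most two in each variable. Use the element of $SO_N$ that exchanges the basis vectors of weights $\pm e_1$ and also those of weights $\pm e_j$. Since $q$ is symmetric, $f$ is even in $x_j$. So $f$ is a multiple of $\sigma_{d/2}(x_2^2,\dots,x_n^2)$, with $d$ even and $d\le2n-2$.

* **$\mathfrak{sp}_{2n}$.** The element $v_+\mapsto v_-\mapsto-v_+$ shows that $f$ is odd in $x_1$. By (a) and invariance, $f$ is a multiple of $x_1\sigma_{(d-1)/2}(x_2^2,\dots,x_n^2)$, with $d$ odd and $d<2n$.

* **$G_2$.** By (c), $f$ is a power of a fixed linear form, up to a scalar. By (a), $d=2$.

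* **$(\mathfrak{so}_7,\mathbb C^8)$.** By (a) and (c), $f$ is a translation-invariant symmetric polynomial in $x_1,x_2,x_3$, of degree at most two in each. So it is divisible by $\prod_{i<j}(x_i-x_j)^{d-2}$. This forces $d\le3$, and symmetry excludes $d=3$. The quadratic invariant is unique up to a scalar.

* **$\mathfrak{sl}_2\oplus\mathfrak{sp}_{2n}$.** Use the $e_i$ as a basis of $\mathfrak h^*/\mathbb C\lambda$. For $j\ge2$ the good roots $e_1\pm e_j$ give $\partial_1\partial_jf=0$ and $\partial_j^2f=-\partial_1^2f$. Since $f$ is even in $x_j$, it is a multiple of $x_1^2-\sum_{j\ge2}x_j^2$.

### 7.3. Other single blocks with $\mathfrak g$ simple

The weights of $V$ that lie in $Z$ span a proper rational subspace of $\mathfrak h^*$. Choose a nonzero $h$ in the real span of the coroots on which they all vanish. In particular $\lambda(h)=0$. By Lemma 4,
$$\operatorname{tr}_Vh^2\le2\sum_{\alpha\in P}\alpha(h)^2\le\operatorname{tr}_{\mathfrak g}(\operatorname{ad}h)^2.$$
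So the index of $V$, the ratio of its trace form to the Killing form, is at most 1.

The irreducible modules of index at most 1 are classified in [AVE]. The self-dual ones that are not small are exactly those in the following list. Write $Q$ for the Hessian of $f$ at an arbitrary point. It is a symmetric form on $\mathfrak h^*/\mathbb C\lambda$, and by (d) the good roots are isotropic for it.

* **Adjoint modules of rank at least 2.** By (b), $Z$ contains all roots orthogonal to $\lambda$. So $\dim\mathfrak h^*/Z\le1$, contradicting (I).

* **The spin modules of $\mathfrak{so}_9,\mathfrak{so}_{11},\mathfrak{so}_{13}$, and $(\mathfrak{sp}_6,\Lambda_0^3\mathbb C^6)$.** Here $\lambda$ is proportional to $\sum e_i$. The good roots $e_i$ (for $\mathfrak{sp}_6$, the roots $2e_i$) contradict (II).

* **$(\mathfrak{so}_{12},\mathbb C^{32})$.** The good roots $e_i+e_j$ give $2Q_{ij}=-Q_{ii}-Q_{jj}$ for $i\ne j$. The rows of $Q$ sum to zero, so $2Q_{ii}=-\sum_jQ_{jj}$. Hence $Q=0$, a contradiction.

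* **$(\mathfrak e_7,\mathbb C^{56})$.** Modulo $\lambda$, the good roots are the 27 weights of $E_6$. For each root $\beta$ of $E_6$, those orthogonal to $\beta$ are the weights of $\Lambda^2\mathbb C^6$ for the subsystem $A_5\perp\beta$. By the preceding calculation, $Q$ vanishes on every hyperplane $\beta^\perp$. So again $Q=0$.

* **$(\mathfrak f_4,\mathbb C^{26})$.** Here $\lambda=e_1$, and the roots $\frac12(e_1\pm e_2\pm e_3\pm e_4)$ are good. So the mixed derivatives and the Laplacian of $f(x_2,x_3,x_4)$ vanish. By symmetry $f=c\sum x_i^d$, and the Laplacian forces $c=0$.

* **$(\mathfrak{sl}_6,\Lambda^3\mathbb C^6)$.** Modulo $\lambda$, the good roots are $a_i+b_j$ for $1\le i,j\le3$, where $\sum a_i=\sum b_j=0$. Summing the isotropy conditions over $i$ or over $j$ gives
$$Q(a_i,a_i)=c=-Q(b_j,b_j),\qquad Q(a_i,b_j)=0.$$
So the Hessian is a function $c$ times a fixed nondegenerate form in four variables. Symmetry of third derivatives makes $c$ constant. Thus $d=2$ and $f$ is unique up to a scalar. This is S7.

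* **$(\mathfrak{sp}_{2n},\Lambda_0^2\mathbb C^{2n})$, $n\ge3$.** If $n\ge4$, then (b) puts $e_i\pm e_j$ in $Z$ for $3\le i<j$, contradicting (I). If $n=3$, the good roots $e_1\pm e_3$ form a basis of $\mathfrak h^*/\mathbb C\lambda$. So $f$ is a multiple of the product of the two dual coordinates. This is S8.

### 7.4. Other single blocks with $\mathfrak g$ not simple

Take any decomposition $\mathfrak g=\mathfrak g_1\oplus\mathfrak g_2$ into nonzero ideals, with $V=V_1\otimes V_2$ and $\lambda=\lambda_1+\lambda_2$. By Lemma 6 and (d), the mixed derivatives of $f$ vanish. So $f=f_1+f_2$ with $f_i\in S^d(\mathfrak h_i)$. By (c) and $d\ge2$, both $\lambda_1$ and $\lambda_2$ lie in $Z$.

Suppose both factors have dimension at least 3. For weights $\nu_i\ne\pm\lambda_i$ of $V_i$, (b) gives $\nu_1\pm\nu_2\in Z$. Then $Z=\mathfrak h^*$, which is impossible. So in every such decomposition one factor has dimension 2. Say $V_1=\mathbb C^2$, so that $f=f_2$.

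Let $\alpha\in P$ be a root of $\mathfrak g_2$ with $2\lambda_2-\alpha\notin\Delta_0$. Applying (b) to $\lambda_1-\lambda_2+\alpha$ gives $\alpha\in Z$. By Lemma 6, $V_2$ is small. It is not the vector module of $\mathfrak{sp}_N$, because $V$ is not small. It is not $\mathbb C^2\otimes\mathbb C^{2n}$ with $n\ge2$, because regrouping would give $V=\mathbb C^4\otimes\mathbb C^{2n}$.

So $V_2$ is one of the modules in (III), and all roots of $\mathfrak g_2$ in $P$ are good for $V$. Now (III) gives S5.

### 7.5. Conclusion

In every case the possible polynomials $f$ form a space of dimension at most one. The only block occurring both here and in Proposition 5 is $(\mathfrak{so}_{2n+1},\mathbb C^{2n+1})$, and it occurs in different degrees. Together with §3, this proves (∗) and Theorem 1. ∎

## 8. Proof of Corollary 3

Let $\varepsilon=1$, and suppose a block $b$ carries a term of degree at least 2. The pairings S1, S2 and D1 do not take values in the symmetric algebra of any proper ideal. This is clear for simple algebras. It follows from $O_4$-invariance for $\mathfrak{so}_4$, and from Lemma 7 and §3 in the other cases.

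Hence $\mathfrak a_b=\bar{\mathfrak g}_b$. So $\mathfrak g=\mathfrak a_b\oplus\mathfrak g''$ and $V=V_b\oplus V''$, where each ideal acts only on its own summand.

No term pairs a summand $V_i$ of $V_b$ with a summand $V_k$ of $V''$. In degree at least 2 this follows from Theorem 1, and in degree 0 from Schur's lemma. In degree 1, equivariance would force $V_i$ to be adjoint, $V_k$ to be trivial, and $R(u,w)u'$ to be a nonzero multiple of $[u,u']$. This violates (1).

By §2, the remaining terms take values in $S(\mathfrak a_b)$ on $V_b$ and in $S(\mathfrak g'')$ on $V''$. Thus $H_\kappa$ splits as a tensor product, and induction on $\dim V$ finishes the proof. ∎

## References

* [A] D. V. Alekseevskii, *Riemannian spaces with exceptional holonomy groups*, Funct. Anal. Appl. 2 (1968).
* [AVE] E. M. Andreev, E. B. Vinberg, A. G. Elashvili, *Orbits of greatest dimension in semi-simple linear Lie groups*, Funct. Anal. Appl. 1 (1967).
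* [Bo] P. Bowcock, *Exceptional superconformal algebras*, Nucl. Phys. B 381 (1992).
* [CMS] Q.-S. Chi, S. Merkulov, L. Schwachhöfer, *On the existence of infinite series of exotic holonomies*, Invent. Math. 126 (1996).
* [CS] M. Cahen, L. Schwachhöfer, *Special symplectic connections*, arXiv:math/0402221.
* [EGG] P. Etingof, W. L. Gan, V. Ginzburg, *Continuous Hecke algebras*, Transform. Groups 10 (2005), arXiv:math/0501192.
* [FL] E. S. Fradkin, V. Ya. Linetsky, *Results of the classification of superconformal algebras in two dimensions*, Phys. Lett. B 282 (1992).
* [G] A. S. Galaev, *Irreducible complex skew-Berger algebras*, Differential Geom. Appl. 27 (2009).
* [J] P. D. Jarvis, *Conformal supermultiplets without superpartners*, arXiv:1106.4881.
* [JR] P. D. Jarvis, G. Rudolph, *Polynomial super-gl(n) algebras*, arXiv:hep-th/0301209.
* [JRY] P. D. Jarvis, G. Rudolph, L. A. Yates, *A class of quadratic deformations of Lie superalgebras*, J. Phys. A 44 (2011) 235205, arXiv:1010.3765.
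* [LT] I. Losev, A. Tsymbaliuk, *Infinitesimal Cherednik algebras as W-algebras*, arXiv:1305.6873.
* [Pc] C. Procesi, *Lie Groups: An Approach through Invariants and Representations*, Springer, 2007.
* [Pr] A. Premet, *Enveloping algebras of Slodowy slices and the Joseph ideal*, J. Eur. Math. Soc. 9 (2007).
* [Sa] S. Salamon, *Riemannian Geometry and Holonomy Groups*, Longman, 1989.
* [Sc] L. Schwachhöfer, *Connections with irreducible holonomy representations*, Adv. Math. 160 (2001).
* [T] A. Tsymbaliuk, *Infinitesimal Hecke algebras of $\mathfrak{so}_N$*, arXiv:1306.1514.
* [YJ] L. A. Yates, P. D. Jarvis, *Hidden supersymmetry and quadratic deformations of the space-time conformal superalgebra*, arXiv:1710.10533.
* [ZS] Y. Zeng, B. Shu, *Minimal W-superalgebras and modular representations of basic Lie superalgebras*, arXiv:1708.06536.
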